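\documentclass{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Repairing Reed-Solomon Codes, Directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami and Wootters showed that a Reed-Solomon code of length $n=|F|$ and rate $1-1/|B|$ can be repaired by downloading one element of the subfield $B\le F$ from each surviving node, and that this is optimal among MDS codes with linear repair schemes. We give a short, self-contained proof of both statements. The repair scheme becomes a single interpolation formula, verified by one computation. The lower bound is read off from the definition of a repair scheme, with no characterization in terms of the dual code.

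A second short argument proves the same lower bound with no linearity assumption. Thus, for these parameters, nonlinear repair schemes do not save any bandwidth.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a file is a polynomial $f$ of degree less than $k$ over a finite field $F$, and that $n$ nodes each store one value $f(\alpha)$. When the node at $\alpha^*$ fails, the \emph{exact repair problem} is to compute $f(\alpha^*)$ while downloading as little as possible from the others. Lagrange interpolation downloads $k$ whole field elements.

Guruswami and Wootters~\cite{GW16} found that much less is enough. If every point of $F$ is used and the rate is at most $1-1/|B|$ for a subfield $B$, then each survivor need only send one element of $B$. They also showed that, at rate $1-1/|B|$, no linear repair scheme for any MDS code does better. They derive both results from a characterization of linear repair schemes by families of dual codewords. That characterization has many other uses, but the optimality theorem can be proved more quickly without it.

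\paragraph{Our contributions.}
\begin{enumerate}
\item[(1)] \textbf{The repair scheme as one formula.} With $\tr$ denoting the trace from $F$ to $B$, we show that
\[ f(0)=-\sum_{x\neq0}x\,\tr\big(f(x)/x\big). \]
The proof expands the trace and observes that all terms but one sum to zero. It needs no basis of $F$, no dual basis, and no family of check polynomials to construct and analyze.
\item[(2)] \textbf{The lower bound from the definition.} The survivors' contributions to $f(\alpha^*)$ lie in subspaces of $F$. Since $k-1$ symbols say nothing about $f(\alpha^*)$, every nonzero linear functional is nonzero on at least $k$ of these subspaces. A standard average then gives the bound. The dual code never appears.
\item[(3)] \textbf{Removing linearity.} We prove the same bound for arbitrary response functions and arbitrary MDS codes. Guruswami and Wootters asked how much nonlinear schemes can gain, and for the parameters of their main theorem the answer is nothing.
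\end{enumerate}
Items (1) and (2) are the complete proof of the theorem of~\cite{GW16}. Item (3) is an extension and is not needed for it.

\paragraph{Organization.}
Section~\ref{sec:prelim} gives the definitions and describes earlier proofs. Section~\ref{sec:results} states the theorems, which are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:discussion} lists two open questions.

\section{Set-up and Related Work}\label{sec:prelim}

\subsection{Codes and Repair Schemes}

Throughout, $B\le F$ are finite fields with $|B|=q$ and $|F|=q^t$, and $\tr(u)=u+u^q+\cdots+u^{q^{t-1}}$ is the trace, a $B$-linear map from $F$ to $B$. Elements of $F$ are \emph{symbols} and elements of $B$ are \emph{sub-symbols}.

A \emph{code} $\cC$ of length $n$ is a set of functions $f:A\to F$, where $A$ is a set of $n$ nodes. It is \emph{MDS of dimension $k$} if every assignment of symbols to any $k$ nodes extends to exactly one codeword. We assume $1\le k<n$. For $A\subseteq F$, the Reed-Solomon code $RS(A,k)$ consists of the polynomials of degree less than $k$, restricted to $A$.

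\begin{definition}[Linear repair scheme]\label{def:repair}
A \emph{linear repair scheme} for $\cC$ over $B$ specifies the following for each $\alpha^*\in A$. Every node $\alpha\ne\alpha^*$ applies a $B$-linear map $F\to B^{b_\alpha}$ to $f(\alpha)$ and sends the result. A $B$-linear map applied to these responses returns $f(\alpha^*)$, for every $f\in\cC$. The \emph{bandwidth} $b$ is the maximum over $\alpha^*$ of $\sum_{\alpha\ne\alpha^*}b_\alpha$.
\end{definition}

This is the definition of~\cite{GW16}, where the same linear maps are written in coordinates.

\subsection{Existing Proofs}

\paragraph{The repair scheme.}
The proof in~\cite{GW16} fixes a basis $\zeta_1,\dots,\zeta_t$ of $F$ over $B$ and uses the $t$ check polynomials $\tr(\zeta_i(X-\alpha^*))/(X-\alpha^*)$. The shortest accounts we know, such as \cite[Section II]{DM17} and \cite[Section II]{KKK25}, keep this structure. They compute the degrees and values of these polynomials, take the trace of each parity check to obtain $\tr(\zeta_if(\alpha^*))$, and reassemble $f(\alpha^*)$ with the dual basis.

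Our formula describes the same scheme: applying $\tr(\zeta_i\,\cdot\,)$ to it gives back their $t$ equations. The simplification is that the formula can be checked outright, so none of these steps is needed.

\paragraph{The lower bound.}
The proof in~\cite{GW16} first converts an arbitrary linear scheme into $t$ dual codewords with prescribed ranks. This is their Theorem~4, whose proof takes most of a section. It then averages over the span of those codewords and uses the fact that the dual of an MDS code is MDS. Dau and Milenkovic~\cite{DM17} corrected a small error in the average and sharpened the bound. Wu~\cite{Wu26} and Zhang, Li and Hu~\cite{ZLH26} treat array codes, starting from the matrix form of the same conversion. The former presents the average as an incidence count, and the latter identify it as a Plotkin bound.

The averaging and convexity steps in Section~\ref{sec:linear} are the ones used in these works. What we remove is the conversion that precedes them, together with the appeal to MDS duality. We replace both by evaluating the scheme on one codeword. The property of MDS codes that supplies this codeword is used in~\cite{GW16} for the weaker bound $b\ge k+t-1$.

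\paragraph{Nonlinear schemes.}
Con and Tamo~\cite{CT21} showed that nonlinear repair can beat linear repair over prime fields. We have not found the bound of~\cite{GW16} proved for nonlinear schemes in the literature. Our argument adapts the eigenvalue proof of the Bierbrauer--Friedman bound for orthogonal arrays~\cite{Fri92,Bie95}, which was extended to mixed alphabets in~\cite{KOP25}. Bogdanov, Guo and Komargodski~\cite{BGK20} used Fourier analysis in a similar spirit to bound share sizes in general secret sharing schemes.

\section{Results Overview}\label{sec:results}

The first two theorems are the two halves of the main result of Guruswami and Wootters \cite[Theorems 1 and 3]{GW16}.

\begin{theorem}\label{thm:upper}
Let $n=|F|$ and $k\le n(1-1/q)$. Every $f\in RS(F,k)$ and every $\alpha^*\in F$ satisfy
\begin{equation}\label{eq:formula}
f(\alpha^*)=\sum_{\alpha\ne\alpha^*}(\alpha^*-\alpha)\,\tr\left(\frac{f(\alpha)}{\alpha-\alpha^*}\right).
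\end{equation}
Hence $RS(F,k)$ has a linear repair scheme over $B$ with bandwidth $n-1$.
\end{theorem}

In characteristic $2$, writing each sub-symbol in bits gives a linear scheme over $GF(2)$ with bandwidth $(n-1)\log_2q$.

\begin{theorem}\label{thm:lower}
Let $\cC$ be an MDS code over $F$ of length $n$ and dimension $k\le|F|$. Every linear repair scheme for $\cC$ over $B$ has bandwidth
\[ b\ge(n-1)\log_q\frac{n-1}{n-k}. \]
If $n=|F|$, then moreover $b\ge(n-1)\log_q\frac{n}{n-k}$.
\end{theorem}

The condition $k\le|F|$ is automatic when the nodes are evaluation points in $F$, and Remark~\ref{rem:k} shows that it costs nothing in general. The sharper bound for $n=|F|$ appears in~\cite{DM17}. At $k=n(1-1/q)$ it reads $b\ge n-1$, so the two theorems match exactly.

The third theorem drops linearity. In it the symbols may come from any alphabet, with the same definition of MDS.

\begin{theorem}\label{thm:general}
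Let $\cC$ be an MDS code of dimension $k$ over an alphabet of size $Q$, and fix a node $\alpha^*$. Suppose that each node $\alpha\ne\alpha^*$ sends an arbitrary function of $f(\alpha)$ with at most $m_\alpha$ possible values, and that these responses determine $f(\alpha^*)$ for every $f\in\cC$. Then
\[ \sum_{\alpha\ne\alpha^*}\Big(1-\frac1{m_\alpha}\Big)\ge k\Big(1-\frac1Q\Big). \]
Consequently, the bounds of Theorem~\ref{thm:lower} hold for $b=\sum_{\alpha\ne\alpha^*}\log_qm_\alpha$, with $Q$ in place of $|F|$.
\end{theorem}

\section{Construction for RS Codes}\label{sec:upper}

We use one familiar fact. If $n=|F|$ and $g\in F[X]$ has degree at most $n-2$, then $g$ sums to zero over $F$, that is,
\begin{equation}\label{eq:sum}
\sum_{x\ne0}g(x)=-g(0).
\end{equation}
Indeed, a constant sums to zero because $n=0$ in $F$. For $1\le e\le n-2$, some $\gamma\ne0$ has $\gamma^e\ne1$, and the substitution $x\mapsto\gamma x$ shows that $\sum_xx^e=\gamma^e\sum_xx^e$.

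\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Replacing $f(X)$ by $f(X+\alpha^*)$, we may assume $\alpha^*=0$. The map $u\mapsto u^q$ is an automorphism of $F$ of order $t$. So $q^j$-th roots are unique and additive, and the trace can be written with roots in place of powers: $\tr(u)=\sum_{j=0}^{t-1}u^{1/q^j}$. Therefore
\begin{equation}\label{eq:expand}
\sum_{x\ne0}x\,\tr\big(f(x)/x\big)=\sum_{j=0}^{t-1}\Big(\sum_{x\ne0}x^{q^j-1}f(x)\Big)^{1/q^j}.
\end{equation}
Each polynomial $X^{q^j-1}f(X)$ has degree at most $(n/q-1)+(k-1)\le n-2$. By~\eqref{eq:sum}, the inner sum is $-f(0)$ for $j=0$ and is $0$ for $j\ge1$. This proves~\eqref{eq:formula}. In the repair scheme, each node sends the one trace that~\eqref{eq:formula} asks of it.
\end{proof}

\begin{remark}[Other redundancies]\label{rem:subspace}
The same computation gives the full-length schemes of~\cite{DM17}. Let $W\subseteq F$ be a $B$-subspace of dimension $s$, where $q^s\le n-k$. The polynomial $\prod_{w\in W}(X-w)$ contains only monomials $X^{q^i}$ \cite[Theorem 3.52]{LN97}. Its $q^s$-th root is therefore a $B$-linear map $T(u)=u+\sum_{j=1}^sa_ju^{1/q^j}$ with kernel $W$. Using $T$ in place of $\tr$ in~\eqref{eq:expand} gives $f(0)=-\sum_{x\ne0}x\,T(f(x)/x)$. As $T$ has rank $t-s$, the bandwidth is $(n-1)(t-s)$.
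\end{remark}

\section{Lower Bounds}\label{sec:lower}

In this section we fix the failed node $\alpha^*$. Sums and products over $\alpha$ range over the other $n-1$ nodes.

\subsection{Linear Schemes}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Grouping the terms of the linear reconstruction by node gives
\begin{equation}\label{eq:split}
f(\alpha^*)=\sum_\alpha R_\alpha\big(f(\alpha)\big)\qquad\text{for all }f\in\cC,
\end{equation}
where $R_\alpha:F\to F$ is $B$-linear and factors through $B^{b_\alpha}$. Its image $V_\alpha$ is a subspace with at most $q^{b_\alpha}$ elements.

Every nonzero $B$-linear functional $\lambda:F\to B$ is nonzero on at least $k$ of the $V_\alpha$. For suppose it is nonzero on at most $k-1$ of them. By the MDS property, some codeword $f$ vanishes at those nodes and has $\lambda(f(\alpha^*))\ne0$. But $\lambda$ kills every term on the right of~\eqref{eq:split}, a contradiction.

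Now choose $\lambda$ uniformly among all $B$-linear functionals. It is nonzero with probability $1-1/|F|$, and it is nonzero on $V_\alpha$ with probability $1-1/|V_\alpha|\le1-q^{-b_\alpha}$. Taking expectations,
\begin{equation}\label{eq:key}
\sum_\alpha\big(1-q^{-b_\alpha}\big)\ge k\Big(1-\frac1{|F|}\Big).
\end{equation}
By the AM--GM inequality and~\eqref{eq:key},
\begin{equation}\label{eq:amgm}
(n-1)\,q^{-b/(n-1)}\le\sum_\alpha q^{-b_\alpha}\le n-1-k+\frac k{|F|}.
\end{equation}
The right side is at most $n-k$, and it equals $(n-1)(n-k)/n$ when $n=|F|$. Taking logarithms gives both bounds.
\end{proof}

This completes the proof of the main theorem of~\cite{GW16}.

\begin{remark}[The condition $k\le|F|$]\label{rem:k}
Every $F$-linear MDS code with $n-k\ge2$ satisfies this condition, even if $n>|F|$. Write two of its symbols as $\sum_iu_ic_i$ and $\sum_iv_ic_i$ in terms of $k$ others $c_1,\dots,c_k$. A nonzero codeword has fewer than $k$ zeros, so all $u_i,v_i$ are nonzero and the ratios $u_i/v_i$ are distinct. Thus $k<|F|$. In the only remaining case, $n-k=1$ and $k>|F|$, the bound is false: downloading everything costs $kt<k\log_qk$ sub-symbols.
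\end{remark}

\subsection{Arbitrary Schemes}\label{sec:general}

For general responses, characters take the place of linear functionals. The responses need not be uniformly distributed, so the Bierbrauer--Friedman bound does not apply to them as it stands. We run its proof on the differences between the response counts for the various values of $f(\alpha^*)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Label the responses so that a codeword $f$ produces a point $y(f)$ of the group $G=\prod_\alpha\mathbb{Z}/m_\alpha\mathbb{Z}$. Give the complex functions on $G$ the standard inner product. Let $E_\alpha$ be the operator that averages over coordinate $\alpha$, and let $L=\sum_\alpha(I-E_\alpha)$. The characters $\chi$ of $G$ form an orthogonal basis, and $L\chi=|\chi|\,\chi$, where $|\chi|$ is the number of coordinates on which $\chi$ depends. In particular, $L$ is positive semidefinite.

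For each symbol $\sigma$, let $P_\sigma(y)$ be the number of codewords with $f(\alpha^*)=\sigma$ and $y(f)=y$. Put
\[ P=\frac1Q\sum_\sigma P_\sigma,\qquad h_\sigma=P_\sigma-P,\qquad N=\sum_\sigma\|P_\sigma\|^2>0. \]
We make three observations.
\begin{enumerate}
\item[(a)] The responses determine $f(\alpha^*)$, so the $P_\sigma$ have disjoint supports. Hence $\|P\|^2=N/Q^2$, and $\sum_\sigma\|h_\sigma\|^2=N-Q\|P\|^2=(1-1/Q)N$.
\item[(b)] If $|\chi|<k$, then $\chi(y(f))$ depends only on the symbols at some $k-1$ surviving nodes. These symbols take every possible value exactly once among the codewords with $f(\alpha^*)=\sigma$. So $\ip{P_\sigma}{\chi}$ does not depend on $\sigma$, and $\ip{h_\sigma}{\chi}=0$. It follows that $\ip{h_\sigma}{Lh_\sigma}\ge k\|h_\sigma\|^2$.
\item[(c)] Since $P_\sigma\ge0$, we have $E_\alpha P_\sigma\ge P_\sigma/m_\alpha$ pointwise. Hence $\ip{P_\sigma}{LP_\sigma}\le\|P_\sigma\|^2\sum_\alpha(1-1/m_\alpha)$.
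\end{enumerate}
Together they give
\[
k\Big(1-\frac1Q\Big)N\le\sum_\sigma\ip{h_\sigma}{Lh_\sigma}
=\sum_\sigma\ip{P_\sigma}{LP_\sigma}-Q\ip{P}{LP}
\le N\sum_\alpha\Big(1-\frac1{m_\alpha}\Big).
\]
Divide by $N$. The result is~\eqref{eq:key} with $m_\alpha$ in place of $q^{b_\alpha}$ and $Q$ in place of $|F|$, so the bandwidth bounds follow from~\eqref{eq:amgm} as before.
\end{proof}

\section{Discussion}\label{sec:discussion}

The optimality of full-length Reed-Solomon codes comes down to the identity~\eqref{eq:expand} and the inequality~\eqref{eq:key}, and the inequality holds without linearity. Combining Theorem~\ref{thm:general} with Remark~\ref{rem:subspace} over the prime field gives a little more. Whenever $n=|F|$ and $n-k$ is a power of the characteristic, $RS(F,k)$ can be repaired with $(n-1)\log_2\frac n{n-k}$ bits. No MDS code with these parameters does better, whatever response functions it uses.

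Two questions remain.
\begin{enumerate}
\item In Theorem~\ref{thm:general}, each response depends only on the node's own symbol and on which node failed. Does the bound survive if queries may depend on earlier responses?
\item For many other values of $n-k$, the best known schemes for $RS(F,k)$ do not meet the lower bound; see~\cite{KKK25}. Can nonlinear schemes beat linear ones there in characteristic $2$?
\end{enumerate}

\begin{thebibliography}{KKK25}

\bibitem[BGK20]{BGK20}
A.~Bogdanov, S.~Guo, and I.~Komargodski.
Threshold secret sharing requires a linear-size alphabet.
\emph{Theory of Computing}, 16(2):1--18, 2020.

\bibitem[Bie95]{Bie95}
J.~Bierbrauer.
Bounds on orthogonal arrays and resilient functions.
\emph{Journal of Combinatorial Designs}, 3:179--183, 1995.

\bibitem[CT21]{CT21}
R.~Con and I.~Tamo.
Nonlinear repair of Reed-Solomon codes.
arXiv:2104.01652, 2021.

\bibitem[DM17]{DM17}
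H.~Dau and O.~Milenkovic.
Optimal repair schemes for some families of full-length Reed-Solomon codes.
arXiv:1701.04120, 2017.

\bibitem[Fri92]{Fri92}
J.~Friedman.
On the bit extraction problem.
In \emph{Proceedings of FOCS}, 1992.

\bibitem[GW16]{GW16}
V.~Guruswami and M.~Wootters.
Repairing Reed-Solomon codes.
In \emph{Proceedings of STOC}, 2016. Theorem numbers refer to the arXiv version.

\bibitem[KKK25]{KKK25}
W.~Kim, S.~Kruglik, and H.~M. Kiah.
Trace repair never loses to classical repair: Exact and explicit helper nodes selection.
arXiv:2509.06492, 2025.

\bibitem[K\"OP25]{KOP25}
D.~S. Krotov, F.~\"Ozbudak, and V.~N. Potapov.
Generalizing the Bierbrauer--Friedman bound for orthogonal arrays.
\emph{Designs, Codes and Cryptography}, 2025.

\bibitem[LN97]{LN97}
R.~Lidl and H.~Niederreiter.
\emph{Finite Fields}. Cambridge University Press, second edition, 1997.

\bibitem[Wu26]{Wu26}
H.~Wu.
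The incidence-multiplicity bound for linear exact repair in MDS array codes.
arXiv:2604.05692, 2026.

\bibitem[ZLH26]{ZLH26}
Z.~Zhang, G.~Li, and S.~Hu.
From linear exact repair to mixed-alphabet codes: The bandwidth-subpacketization tradeoff of MDS array codes.
arXiv:2610.29144, 2026.

\end{thebibliography}

\end{document}
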